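# Learning quantum many-body Hamiltonians from one state, one time and one basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for learning a Hamiltonian from dynamical data usually rely on varying the initial state, the evolution time or the measurement basis. We show that none of these has to be varied. Consider any linear class of $k$-local Hamiltonians that contains the mixed-field Ising model on a connected graph of sufficiently many qubits. For every evolution time, the outcome distribution of one Pauli measurement on one evolved product state determines almost every Hamiltonian in the class, up to diagonal phases and time reversal. Uniqueness holds among all $k$-local Hamiltonians and all product initial states. It follows that maximum-likelihood learning has an error decaying as the inverse square root of the number of samples, without the conditioning assumptions needed so far. For the Heisenberg chain with arbitrary transverse fields and one short constant time, we also give a linear-time estimator with a finite-sample error per parameter that is independent of the system size.

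---

Every measurement on an evolving quantum system carries some information about the Hamiltonian that drives it. A basic question is how many different experiments are needed before this information is complete. The question also matters in practice. An analog simulator can repeat one native experiment many times, whereas every additional preparation or basis rotation needs its own calibration.

Wilde *et al.* [1] fit a parametrized Hamiltonian to the bit-strings measured after the evolution of a single product state. Their simulations of a Heisenberg chain show an error that decays as $d^{-1/2}$ in the number $d$ of samples and does not grow with the system size. Their theorem establishes the rate asymptotically, under the assumptions that the estimator is consistent and that the Hessian of the loss is non-singular. They leave these assumptions unproved and point to aliasing at commensurate times as one obstacle.

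In this work, we prove both assumptions for almost every Hamiltonian in a wide range of classes. We do so for the smallest possible design: one initial state, one arbitrary time and one basis.

Earlier rigorous work on learning from dynamics falls into two groups. The first uses short times or interleaved control together with many preparations and measurements [2–4], and has recently been extended to restricted access [5, 6]. The closest result in this group is that of Gong *et al.* [6]. Using computational-basis measurements, they efficiently learn generic nearest-neighbor $X/Z$ Hamiltonians on chains and rectangular lattices from varying input strings and several short times. With the all-zero input alone, they treat a translation-invariant family with five parameters.

The second group uses a single time of any length. Cedillo Vayson de Pradenne, Cotler and Huang [8] efficiently recover a generic Hamiltonian up to scale, using a random time, polynomially many random input states and randomized measurements. Li, Zou and Hsieh [7] consider one pair of completely known initial and final states. They prove generic uniqueness provided that one uniquely reconstructible example exists, and check this condition for particular models.

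In contrast, our uniqueness theorem uses one classical probability distribution. It holds at every time, requires no example to be checked, and does not assume that the interaction graph is known. It is a statement about information and asymptotic rates, and it does not replace the polynomial running times of Refs. [6, 8]. We prove computational efficiency separately for the Heisenberg chain of Ref. [1].

***A single-setting method for Hamiltonian learning.*** A system of $n$ qubits starts in a product state $\varphi$, evolves for a time $t>0$ and is measured in a Pauli basis $p\in\{X,Y,Z\}^n$ with basis vectors $|s\rangle$. The outcome $s\in\{0,1\}^n$ has probability

$$P(s\,|\,H,\varphi)=\big|\langle s|e^{-itH}|\varphi\rangle\big|^2 .$$

Fix $k\ge2$, and let $\mathcal H_k$ be the real span of the Pauli strings of weight $1,\dots,k$. A class $\mathcal C=\{H(\theta):\theta\in\mathbb R^\nu\}$ is a linear subspace of $\mathcal H_k$ with linear coordinates $\theta$. We call it *admissible* if it contains $X_i$ and $Z_i$ for every qubit, and $Z_iZ_j$ for every edge of some connected graph on the qubits. Given samples $s_1,\dots,s_d$, the maximum-likelihood estimator $\hat\theta^{(d)}$ minimizes

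$$\mathcal L(\theta)=-\frac1d\sum_{i=1}^d\log P(s_i\,|\,H(\theta),\varphi)$$

over a compact set $\Theta\subset\mathbb R^\nu$.

Some ambiguity is unavoidable, as noted for instance in Ref. [6]. We write $H'\sim H$, and call the two Hamiltonians *gauge equivalent*, if

$$H'=DHD^\dagger\qquad\text{or}\qquad H'=-DH^{\mathsf T}D^\dagger$$

for a unitary $D$ that is diagonal in the measurement basis. The transpose is taken in that basis. If $\varphi=|0\rangle^{\otimes n}$ and $p=Z^n$, gauge equivalent Hamiltonians produce identical data at all times.

***Analysis.*** Our main result says that there is generically no other ambiguity.

**Theorem 1 (Identifiability (informal)).** *Let $\mathcal C$ be admissible and $n$ sufficiently large. For every time, Pauli basis and product state, almost every $H\in\mathcal C$ is determined up to gauge by its outcome distribution. This holds among all $k$-local Hamiltonians, even if the initial product state is unknown.*

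Appendix B contains the rigorous statement and the proof. Exceptional Hamiltonians do exist, for example those that have $\varphi$ as an eigenstate. Some lower bound on $n$ is also necessary, since the distribution has only $2^n-1$ free entries.

Analyticity alone cannot give the theorem, because an analytic map can be injective on one region and two-to-one on another. We use transcendence instead. Suppose that a false solution $H'$ exists and varies analytically with $H$. By Ax's theorem [9], the exponentially many phases $e^{-itE_j}$ of $H$ are almost algebraically independent over the polynomially many parameters of $H$ and $H'$. Equality of the two distributions then forces many energy levels of $H'$ to be paired with levels of $H$. The pairing shows that, on any chosen set of polynomially many bit-strings, $H'$ is a gauge transform of $H$ up to an error of low rank. Locality finally excludes a non-zero error.

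We call $\Theta$ *gauge fixed* if, for almost every $\theta\in\Theta$, no other point of $\Theta$ describes a gauge equivalent Hamiltonian.

**Theorem 2 (Asymptotic error (informal)).** *In the setting of Theorem 1, let $\Theta$ be gauge fixed. For almost every true parameter $\theta^*$, the maximum-likelihood estimator is consistent, the Fisher information is non-singular, and the error is $O(d^{-1/2})$ in probability.*

This removes the conditioning assumptions from the theorem of Ref. [1] for these classes. The precise statement is proved in Appendix C.

***Results.*** Take $\varphi=|0\rangle^{\otimes n}$ and $p=Z^n$, so that the experiment involves no gates at all. Theorem 1 applies to the inhomogeneous Ising model

$$H=\sum_i(\Omega_iX_i+\Delta_iZ_i)+\sum_{(i,j)}J_{ij}Z_iZ_j$$

on any connected graph. Its gauge is fixed by requiring $\Omega_i>0$ for all $i$ and $\Delta_1>0$. The theorem also applies to general nearest-neighbor Hamiltonians on any connected graph, and to the whole space $\mathcal H_k$. In each case, the distribution at one time generically contains all the information in the full time trace.

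The model studied numerically in Ref. [1] is the Heisenberg chain

$$H=\sum_{i=1}^{n-1}\big(J^xX_iX_{i+1}+J^yY_iY_{i+1}+J^zZ_iZ_{i+1}\big)+\sum_{i=1}^nh_iX_i .$$

This class is not admissible, and we treat it directly. For $0<\gamma\le1$, let $\Theta_\gamma$ be the set of $\theta=(J^x,J^y,J^z,h_1,\dots,h_n)\in[-1,1]^{n+3}$ with $|J^x-J^y|\ge\gamma$ and $|J^z|\ge\gamma$. The instances of Ref. [1] lie in $\Theta_{0.4}$.

**Theorem 3 (Size-independent error).** *There are constants $t_0,C>0$, depending only on $\gamma$, with the following property. Let $n\ge4$, $0<t\le t_0$, $\varphi=|0\rangle^{\otimes n}$ and $p=XY\cdots Y$. From $d$ samples, an estimate $\hat\theta$ can be computed in $O(nd)$ arithmetic operations such that, for every $\theta^*\in\Theta_\gamma$,*

$$\max_a\ \mathbb E\,(\hat\theta_a-\theta_a^*)^2\le\frac{C}{t^4d}.$$

*Moreover, $\|\hat\theta-\theta^*\|_\infty\le Ct^{-2}\sqrt{\log(n/\delta)/d}$ with probability at least $1-\delta$.*

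The proof is in Appendix D. When $\|\theta^*\|_2^2$ is proportional to $n$, as it is for the random fields of Ref. [1], the relative error is $O(d^{-1/2})$ uniformly in $n$. The estimator matches moments instead of maximizing the likelihood. Its time $t_0$ is independent of $n$ and $d$, but is much shorter than the times used in those simulations.

***Conclusion.*** One repeated experiment generically determines a local Hamiltonian, however long the evolution time. Aliasing affects only a set of Hamiltonians of measure zero. For the Heisenberg chain at short times, one setting also suffices for scalable learning.

Three questions remain open. We have not optimized the threshold on $n$ in Theorem 1, and the proof gives a large value. We do not bound the asymptotic covariance in Theorem 2 as a function of $n$ and $t$. Most importantly, we do not know whether a single setting allows polynomial-time learning at an arbitrary constant time.

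## Appendix A: Generic spectra

Let $N=2^n$ with $n\ge2$, and let $\mathcal C$ be admissible. The first lemma is an auxiliary fact. We prove it by the standard method of generating a Galois group with monodromy transpositions [10].

**Lemma 1 (Permuting the levels).** *The characteristic polynomial of $H(\theta)$ has distinct roots and Galois group $S_N$ over $\mathbb C(\theta)$.*

*Proof.* Analytic continuation of the eigenvalues along loops in complex parameter space gives elements of the Galois group. It therefore suffices to generate $S_N$ by loops in the Ising model on a spanning tree.

We use the following observation. Let a Hermitian matrix $H_0$ have one double eigenvalue and otherwise simple spectrum. Let $A,B$ be Hermitian. Suppose that, in an orthonormal basis of the double eigenspace, $A$ is diagonal with $A_{11}\ne A_{22}$, and $B_{12}\neq0$. By degenerate perturbation theory [11], the squared difference of the two corresponding eigenvalues of $H_0+xA+yB$ is analytic near zero and equals

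$$\big(x(A_{11}-A_{22})+y(B_{11}-B_{22})\big)^2+4y^2|B_{12}|^2$$

up to terms of third order. For small $y\neq0$, it has two simple zeros in $x$ near the origin. A loop around one of them exchanges these two eigenvalues and fixes all others.

For $n=2$, the terms $Z_1,Z_2,Z_1Z_2$ span the traceless diagonal matrices, on which the eigenvalues are single valued. Any two strings that differ in one bit can be made the only degenerate pair, and they are coupled by $X_1$ or $X_2$. The four resulting transpositions generate $S_4$.

For $n\ge3$, remove a leaf $n$ attached to a vertex $v$. By induction, the Galois group permutes the levels $e_j$ and spectral projectors $\Pi_j$ of the remaining tree arbitrarily. This has two consequences.

- The gaps $e_l-e_j$, for ordered pairs $l\ne j$, are distinct functions. Indeed, applying the transposition $(i\,i')$ to a relation $\sum_jq_je_j=0$ with constant coefficients gives $q_i=q_{i'}$.
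- The functions $\operatorname{tr}(\Pi_jZ_v\Pi_lZ_v)$ with $j\ne l$ are all non-zero. They are conjugate to one another, and $Z_v$ does not commute with the Hamiltonian.

Choose a real Hamiltonian $H_1$ of the smaller tree at which both properties hold, and consider $H_1+xX_n+yZ_vZ_n$. On the line $y=0$, the eigenvalues are the single-valued functions $e_j\pm x$, labeled $(j,\pm)$. At $2x=e_l-e_j$, the only degenerate pair is $(j,+),(l,-)$, and $Z_vZ_n$ couples it. We obtain this transposition for every $j\ne l$. Since $j$ takes at least three values, these transpositions form a connected graph on the $N$ labels and generate $S_N$. ∎

Let $U\subset\mathbb R^\nu$ be a connected open set on which $H(\theta)$ has simple spectrum. Let $\mathbb M$ be the field of quotients of complex-valued analytic functions on $U$. The eigenvalues $E_j$ and the entries of the spectral projectors

$$\Pi_j=\prod_{i\ne j}\frac{H-E_i}{E_j-E_i}$$

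lie in $\mathbb M$. Define $a_j=\Pi_j\varphi$, with entries $a_{sj}$ in the measurement basis. By Lemma 1, every permutation of the pairs $(E_j,a_j)$ is induced by an automorphism of $\mathbb C(\theta,E_1,\dots,E_N)$ that fixes $\mathbb C(\theta)$.

**Lemma 2 (Independence).** *Let $S$ be a set of $r\geq1$ strings.*

*(a) The $E_j$ span a $\mathbb Q$-space of dimension at least $N-1$ modulo constants.*

*(b) Any $r$ of the restricted vectors $a_j|_S$ are linearly independent over $\mathbb M$.*

*(c) Let $\mathcal U\subset\mathbb C^N$ be a $q$-dimensional subspace containing the all-ones vector, and let $(\mu_j)$ be an $\mathbb M$-linear combination of vectors in $\mathcal U$. Let $I$ be a set of at least $(q+1)^2r$ indices. Then there is $\mu\in\mathbb M$ such that, for all $x\neq0$ and $y$ in $\mathbb M^N$ supported on $S$,*

$$y^{\mathsf T}a_j=\mu_j\,x^{\mathsf T}a_j\ \text{ for all }j\in I\quad\Longrightarrow\quad y=\mu x .$$

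*Proof.* (a) If a rational combination $\sum_jq_jE_j$ is constant, a transposition gives $(q_i-q_{i'})(E_i-E_{i'})=0$. Hence all $q_j$ are equal.

(b) The $a_j$ are conjugate and sum to $\varphi$, so none is zero. They are eigenvectors with distinct eigenvalues and thus form a basis. Some $r\times r$ minor on the rows $S$ is therefore non-zero. Its conjugates are all the other minors on these rows.

(c) As long as the restriction of $\mathcal U$ to the current index set contains a non-zero vector with at most $qr$ non-zero entries, delete the support of that vector. Each deletion lowers the dimension of the restriction, so at most $q^2r$ indices are deleted. We are left with a non-empty set $I'\subset I$ on which every non-zero vector of $\mathcal U|_{I'}$ has more than $qr$ non-zero entries.

Choose a basis of $\mathcal U|_{I'}$ that starts with the all-ones vector, and let $q'\le q$ be its size. Let $u_j\in\mathbb C^{q'}$ collect the $j$-th entries of the basis vectors. We claim that the tensors $u_j\otimes a_j|_S$, $j\in I'$, span $\mathbb M^{q'}\otimes\mathbb M^S$.

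First construct a basis of tensors $u_i\otimes a_j|_S$ greedily, without repeating any $i\in I'$ or any $j\in\{1,\dots,N\}$. After fewer than $q'r$ choices, the unused $u_i$ still span $\mathbb C^{q'}$, by the property of $I'$. The unused $a_j|_S$ still span $\mathbb M^S$, by (b). Some product of unused vectors therefore enlarges the span, and the construction can be completed. Now apply an automorphism that sends each chosen $j$ to its partner $i$. It fixes the constant vectors $u_i$ and preserves the non-vanishing of the determinant. This proves the claim.

Write $\mu_j=\xi^{\mathsf T}u_j$ on $I'$, and let $\mathbf e_1$ be the first unit vector. The hypothesis says that $\xi\otimes x-\mathbf e_1\otimes y$ annihilates a spanning set, so $\xi\otimes x=\mathbf e_1\otimes y$. As $x\ne0$, this gives $\xi=\mu\mathbf e_1$ and $y=\mu x$. The value $\mu$ equals $\mu_j$ for every $j\in I'$, so it does not depend on $x$ and $y$. ∎

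## Appendix B: Identifiability

We absorb $t$ into the Hamiltonians. We call a quantity *small* if it is bounded by a polynomial in $n$ that depends only on $k$. For large $n$, every small quantity below is less than $N/100$. Set

$$c=2\dim\mathcal H_k+4n,$$

which is small.

The measurement basis differs from the computational basis by single-qubit Clifford gates. For each qubit $i$, at least one of $X_i,Z_i$ flips the $i$-th measured bit. Write $s\oplus T$ for the string $s$ with the bits in $T$ flipped. Three facts follow.

- **(F1)** For any Hamiltonian in $\mathcal H_k$, the entry at $(s,s\oplus T)$ vanishes if $|T|>k$. For fixed $T$, it is a polynomial of degree at most $k$ in the bits of $s$.
- **(F2)** Every entry $H(\theta)_{s,s\oplus i}$ is a non-zero linear function of $\theta$.
- **(F3)** No amplitude $\langle s|e^{-iH(\theta)}|\varphi\rangle$ vanishes identically. To see this, use only the single-qubit terms that flip the measured bits.

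We need the following weak form of the Ax–Schanuel theorem.

**Theorem 4 (Ax [9, Theorem 3]).** *Let $y_1,\dots,y_m$ be analytic functions on a connected open subset of $\mathbb R^\nu$ that are linearly independent over $\mathbb Q$ modulo constants. Then the field $\mathbb C(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m$ over $\mathbb C$.*

Call $\theta$ *ambiguous* if $P(\cdot|H',\varphi')=P(\cdot|H(\theta),\varphi)$ for some product state $\varphi'$ and some $H'\in\mathcal H_k$ with $H'\not\sim H(\theta)$.

**Lemma 3 (Analytic branch).** *If the ambiguous parameters do not form a null set, then $H'$ and $\varphi'$ can be chosen as analytic functions of $\theta$ on a non-empty connected open set $U$.*

*Proof.* Describe $\varphi'$ by $n$ vectors in $\mathbb C^2$. The triples $(\theta,H',\varphi')$ with equal distributions form a real analytic set, which is a countable union of analytic manifolds [12]. The condition $H'\not\sim H(\theta)$ is open, because the diagonal unitaries form a compact group. Hence the triples that witness an ambiguity also form a countable union of analytic manifolds.

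One of these manifolds has a non-null projection onto $\theta$. By Sard's theorem, the projection is a submersion at some point. It has a local analytic section there. ∎

Fix such a branch. Shrink $U$ so that $H$ has simple spectrum and $H'$ has constant multiplicities. The distinct eigenvalues $E'_l$ of $H'$, at most $N$ in number, and their projectors $\Pi'_l$ are then analytic. Define $a'_l=\Pi'_l\varphi'$, and let $b_j$ and $b'_l$ be the complex conjugates of $a_j$ and $a'_l$. With $z_j=e^{-iE_j}$ and $z'_l=e^{-iE'_l}$, put

$$\alpha_s=\sum_ja_{sj}z_j,\qquad\beta_s=\sum_jb_{sj}z_j^{-1},$$

and define $\alpha'_s,\beta'_s$ in the same way. Equality of the distributions and (F3) give

$$\alpha_s\beta_s=\alpha'_s\beta'_s\ne0\quad\text{in }\mathbb M.\tag{B1}$$

Let $\mathbb K\subset\mathbb M$ be generated over $\mathbb C$ by $\theta$, the real coordinates of $H'$ and $\varphi'$, and all $E_j,E'_l$. Its transcendence degree over $\mathbb C$ is at most $c$. It contains the entries of $a_j,b_j,a'_l,b'_l$.

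For a sign $\sigma$, define

$$(\tilde H,\tilde a_l,\tilde\beta)=\begin{cases}(H',\,a'_l,\,\beta')&\text{if }\sigma=+1,\\(-H'^{\mathsf T},\,b'_l,\,\alpha')&\text{if }\sigma=-1.\end{cases}$$

In both cases, $\tilde H\tilde a_l=\sigma E'_l\,\tilde a_l$.

**Lemma 4 (Pairing of levels).** *Let $S$ be a set of strings of small size $|S|>c$, and let $n$ be large. Then there exist*

- *a field $\mathbb K_1$ with $\mathbb K\subset\mathbb K_1\subset\mathbb M$ that contains $\alpha_s,\beta_s,\alpha'_s,\beta'_s$ for $s\in S$,*
- *a subspace $\Lambda\subset\mathbb K_1^S$ of codimension at most $c$,*
- *a sign $\sigma$, a set $I$ of at least $N/3$ indices, and a map $j\mapsto l(j)$ on $I$,*
- *elements $\kappa_j$ of an extension field of $\mathbb K_1$,*

*such that*

$$\sum_{s\in S}\lambda_s\beta_sa_{sj}=\kappa_j\sum_{s\in S}\lambda_s\tilde\beta_s\tilde a_{s,l(j)}\qquad\text{for all }\lambda\in\Lambda,\ j\in I.\tag{B2}$$

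*Moreover, the vector with entries $\mu_j=\sigma E'_{l(j)}-E_j$, $j\in I$, is an $\mathbb M$-linear combination of a small number of constant vectors.*

*Proof.* **Step 1: differentiating the data.** Let $\Gamma$ be the $\mathbb Q$-span of all $E_j,E'_l$ in $\mathbb M/\mathbb C$, and let $m=\dim\Gamma$. Let $\mathbb L=\mathbb K(z,z')$. Theorem 4, applied to a basis of $\Gamma$ chosen among the eigenvalues, shows that $\mathbb L$ has transcendence degree at least $m-c$ over $\mathbb K$. The $\mathbb K$-derivations of $\mathbb L$ therefore form an $\mathbb L$-space of dimension at least $m-c$.

Each such derivation $\partial$ defines a $\mathbb Q$-linear map $\Gamma\to\mathbb L$ by

$$E_j\mapsto\partial z_j/z_j,\qquad E'_l\mapsto\partial z'_l/z'_l .$$

This is well defined, since an integer relation in $\Gamma$ makes the corresponding monomial in $z,z'$ constant. Distinct derivations give distinct maps. Applying $\partial$ to (B1) shows that all these maps annihilate the following elements of $\mathbb L\otimes_{\mathbb Q}\Gamma$:

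$$\omega_s=\sum_j\Big(\beta_sa_{sj}z_j-\frac{\alpha_sb_{sj}}{z_j}\Big)\otimes E_j-\sum_l\Big(\beta'_sa'_{sl}z'_l-\frac{\alpha'_sb'_{sl}}{z'_l}\Big)\otimes E'_l .$$

The space $\mathbb L\otimes_{\mathbb Q}\Gamma$ has dimension $m$ over $\mathbb L$. Hence the $\omega_s$ span a subspace of dimension at most $c$.

**Step 2: separating the variables.** The relations $\sum_{s\in S}\lambda_s\omega_s=0$ form a subspace of $\mathbb L^S$ of codimension at most $c$. Choose a basis of it. Let $\mathbb K_1\subset\mathbb L$ be obtained from $\mathbb K$ by adjoining the entries of this basis, together with $\alpha_s,\beta_s,\alpha'_s,\beta'_s$ for $s\in S$. Let $\Lambda$ be the $\mathbb K_1$-span of the basis. The transcendence degree of $\mathbb L$ over $\mathbb K_1$ is at least $m-c_1$, where $c_1=c+|S|^2+4|S|$ is small.

For $\lambda\in\Lambda$, we have

$$\sum_jw_j\otimes E_j=\sum_lw'_l\otimes E'_l,\qquad w_j=f_jz_j-\frac{g_j}{z_j},\qquad w'_l=f'_lz'_l-\frac{g'_l}{z'_l}.\tag{B3}$$

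Here $f_j=\sum_s\lambda_s\beta_sa_{sj}$ and $g_j=\sum_s\lambda_s\alpha_sb_{sj}$, and $f'_l,g'_l$ are defined analogously. All these coefficients lie in $\mathbb K_1$ and depend linearly on $\lambda$.

**Step 3: a valuation.** Choose a maximal family $(z_j)_{j\in I_0}$ that is algebraically independent over $\mathbb K_1$. Complete it with some of the $z'_l$ to a transcendence basis of $\mathbb L$ over $\mathbb K_1$. Give the basis elements negative real weights that are linearly independent over $\mathbb Q$. Assigning to each polynomial the least weight of its monomials defines a valuation. It extends to a real valuation $v$ on $\mathbb L$ that is trivial on $\mathbb K_1$ [13]. We will repeatedly use that non-zero elements with pairwise distinct values are linearly independent over $\mathbb K_1$, and hence over $\mathbb Q$.

Put $x_j=v(z_j)$ and $x'_l=v(z'_l)$. The assignment $E_j\mapsto x_j$, $E'_l\mapsto x'_l$ defines a $\mathbb Q$-linear map $\Gamma\to\mathbb R$ of rank at least $m-c_1$. Its kernel $\Gamma_0$ has dimension at most $c_1$. By Lemma 2(a), the $x_j$ span a $\mathbb Q$-space of dimension at least $N-1-c_1$. Elements with $\mathbb Q$-independent values are algebraically independent, so $|I_0|\ge N-1-c_1$. Equation (B3) yields

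$$\sum_jw_j\otimes x_j=\sum_lw'_l\otimes x'_l\qquad\text{in }\mathbb L\otimes_{\mathbb Q}\mathbb R.\tag{B4}$$

**Step 4: pairing the values.** Fix a non-zero $\lambda\in\Lambda$, which exists because $|S|>c$. By Lemma 2(b), fewer than $|S|$ of the $f_j$ vanish. Let $I_1=\{j\in I_0:f_j\neq0\}$. Then $e=N-|I_1|$ is small.

For $j\in I_1$, we have $v(w_j)=x_j<0$. Both families $(w_j)_{j\in I_1}$ and $(x_j)_{j\in I_1}$ are thus $\mathbb Q$-independent, so the tensor in (B4) has rank at least $N-2e$. Consequently, the $x'_l$ span a $\mathbb Q$-space of dimension at least $N-2e$. In particular, the set $\{\pm x'_l\}$ has at least $2N-4e$ elements.

Let $W$ be the $\mathbb K_1$-span of all $z_l'^{\pm1}$ and of the $w_i$ with $i\notin I_1$. Its dimension is at most $2N+e$, so its non-zero elements take at most $2N+e$ values. At most $5e$ of these values lie outside $\{\pm x'_l\}$.

For $j\in I_1$, apply to (B4) a $\mathbb Q$-linear functional that equals $1$ on $x_j$ and $0$ on the other $x_i$ with $i\in I_1$. This shows that $w_j\in W$. Hence there is a set $I_2\subset I_1$ of at least $N-6e$ indices on which

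$$x_j=\sigma_jx'_{l(j)},\qquad\sigma_j=\pm1 .$$

The map $l$ is injective, because the $x_j$ are independent and so have distinct absolute values.

**Step 5: comparing leading terms.** Now let $\lambda\in\Lambda$ be arbitrary, and put $\eta_j=w_j-\sigma_jw'_{l(j)}$ for $j\in I_2$. At most $6e$ indices are unpaired on each side of (B4). Hence $\sum_{j\in I_2}\eta_j\otimes x_j$ has rank at most $12e$. Since the $x_j$ are independent, the $\eta_j$ span a $\mathbb Q$-space of dimension at most $12e$.

We always have $v(\eta_j)\ge x_j$, and the $\eta_j$ attaining equality are independent. Thus $v(\eta_j/z_j)>0$ for all but $12e$ indices. In the residue field of $v$, which extends $\mathbb K_1$, this inequality reads

$$f_j=\kappa_jf'_{l(j)}\quad\text{if }\sigma_j=+1,\qquad f_j=\kappa_jg'_{l(j)}\quad\text{if }\sigma_j=-1 .$$

Here $\kappa_j$ is the residue of $(z'_{l(j)})^{\sigma_j}/z_j$, which does not depend on $\lambda$.

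Discard the exceptional indices for each vector of a basis of $\Lambda$, at most $12e|S|$ in total. By linearity, the equations then hold for all $\lambda\in\Lambda$. Keep the indices that carry the more frequent sign $\sigma$. For large $n$, this leaves a set $I$ of at least $N/3$ indices satisfying (B2).

Finally, the class of $\mu_j$ in $\Gamma$ lies in $\Gamma_0$ for every $j\in I$. Each $\mu_j$ is therefore a constant plus a rational combination of the same $\dim\Gamma_0\le c_1$ functions. So $(\mu_j)$ is an $\mathbb M$-linear combination of at most $c_1+1$ constant vectors. ∎

**Lemma 5 (Low-rank discrepancy).** *Let $S_0$ be a set of strings of small size $|S_0|>c$, and let $n$ be large. Let $S$ consist of all strings within Hamming distance $k$ of $S_0$. Then there are a sign $\sigma$, an element $\mu\in\mathbb M$ and non-zero elements $D_s\in\mathbb M$ such that the matrix*

$$R_{ss'}=\tilde H_{ss'}\frac{D_{s'}}{D_s}-H_{ss'}-\mu\,\delta_{ss'},\qquad s\in S_0,\ s'\in S,$$

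*has rank at most $2c$.*

*Proof.* Apply Lemma 4 to $S$, and let $D$ be diagonal with entries $D_s=\beta_s/\tilde\beta_s$. If $\xi$ is a vector over $\mathbb K_1$ supported on $S_0$, then $\tilde H^{\mathsf T}\xi$ is supported on $S$. For $\xi$ in a subspace of codimension at most $2c$, both $\xi/\tilde\beta$ and $(\tilde H^{\mathsf T}\xi)/\tilde\beta$ lie in $\Lambda$, where the division is entrywise.

Using (B2) for these two vectors gives, for $j\in I$,

$$(D\tilde H^{\mathsf T}\xi)^{\mathsf T}a_j=\kappa_j\,\xi^{\mathsf T}\tilde H\tilde a_{l(j)}=\sigma E'_{l(j)}\,\kappa_j\,\xi^{\mathsf T}\tilde a_{l(j)}=(E_j+\mu_j)\,(D\xi)^{\mathsf T}a_j .$$

The two outer expressions lie in $\mathbb K_1$, so their equality holds in $\mathbb M$. We also have $(H^{\mathsf T}D\xi)^{\mathsf T}a_j=E_j(D\xi)^{\mathsf T}a_j$. The vectors

$$x=D\xi,\qquad y=(D\tilde H^{\mathsf T}-H^{\mathsf T}D)\xi$$

are supported on $S$ and thus satisfy $y^{\mathsf T}a_j=\mu_jx^{\mathsf T}a_j$ for all $j\in I$.

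We apply Lemma 2(c), with $\mathcal U$ spanned by the all-ones vector and the constant vectors of Lemma 4, extended by zero. Its size condition holds because $|I|\ge N/3$, while $q$ and $r=|S|$ are small. We obtain $y=\mu x$ with $\mu$ independent of $\xi$.

The columns of $D\tilde H^{\mathsf T}-H^{\mathsf T}D-\mu D$ indexed by $S_0$ therefore have rank at most $2c$. Transposing and dividing row $s$ by $D_s$ gives $R$. ∎

We can now state and prove the rigorous version of Theorem 1.

**Theorem 5 (Identifiability).** *For every $k\ge2$ there is an integer $n_0(k)$ with the following property. Let $n\ge n_0(k)$, let $\mathcal C\subset\mathcal H_k$ be admissible, and fix $t>0$, a Pauli basis $p$ and a product state $\varphi$. Then, for Lebesgue-almost every $H\in\mathcal C$, every $H'\in\mathcal H_k$ and product state $\varphi'$ with*

$$P(\cdot\,|\,H',\varphi')=P(\cdot\,|\,H,\varphi)$$

*satisfy $H'\sim H$.*

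*Proof.* Suppose otherwise, and take the branch of Lemma 3. For a matrix $G$ and a base string $s$, consider three kinds of *test quantities*.

1. For $1\le|T|\le k$, the entry $G_{s,s\oplus T}$ multiplied by the entries along the path that returns from $s\oplus T$ to $s$, flipping the bits of $T$ one at a time in increasing order.
2. For $i\ne i'$, the product of the entries around the square $s,\ s\oplus i,\ s\oplus\{i,i'\},\ s\oplus i'$.
3. The differences $G_{ss}-G_{s\oplus i,s\oplus i}$.

Each test involves only strings within distance $k$ of $s$. It is unchanged when $G_{ss'}$ is replaced by $G_{ss'}D_s/D_{s'}+\mu\delta_{ss'}$. For $G=H$ or $G=\tilde H$, (F1) shows that each test is a polynomial in $s$ of degree at most $k(k+2)$, with coefficients in $\mathbb M$.

We claim that, for one of the signs $\sigma$, all tests of $\tilde H$ agree with those of $H$. Suppose that for each sign some test disagrees. A non-zero multilinear polynomial of degree at most $k(k+2)$ is non-zero on at least $2^{n-k(k+2)}$ strings, while a Hamming ball of radius $3k$ has small size. For each sign we can therefore greedily choose $2c+1$ base strings, at pairwise distances greater than $3k$, at which the test disagrees.

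Let $S_0$ consist of all strings involved in the chosen tests for both signs. Apply Lemma 5, and consider the $2c+1$ base strings belonging to the sign that it provides. Each of these tests must involve an entry $R_{ss'}\ne0$, since otherwise it would agree by invariance. Strings in different tests are more than $k$ apart, so the entries of $R$ between them vanish. Thus $R$ contains a diagonal submatrix of rank $2c+1$. This contradicts Lemma 5 and proves the claim.

By (F2), we can choose $\theta\in U$ at which all single-flip entries of $H$ are non-zero. On the edges of the hypercube, define $\rho(s,s')=\tilde H_{ss'}/H_{ss'}$. The first test with $|T|=1$, together with Hermiticity, gives $|\rho|=1$. The second test shows that the product of $\rho$ around every square is one. Squares generate all cycles of the hypercube, so $\rho(s,s')=\zeta_s/\zeta_{s'}$ for some phases $\zeta_s$.

The first test now gives $\tilde H_{ss'}=\zeta_sH_{ss'}/\zeta_{s'}$ for all $s\ne s'$. By the third test, the diagonals of $\tilde H$ and $H$ differ by a constant, which is zero because both are traceless. Hence $\tilde H$ is conjugate to $H$ by a diagonal unitary. For either sign this means $H'\sim H$, contradicting the choice of the branch. ∎

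## Appendix C: Asymptotic error

Write $P_\theta=P(\cdot\,|\,H(\theta),\varphi)$. Wherever all outcome probabilities are positive, the Hessian of the expected loss at the true parameter is the Fisher information

$$\mathcal I(\theta)=\sum_s\frac{\nabla P_\theta(s)\,\nabla P_\theta(s)^{\mathsf T}}{P_\theta(s)} .$$

**Theorem 6 (Asymptotic error).** *Under the hypotheses of Theorem 5, let $\Theta$ be compact and gauge fixed. For almost every $\theta^*$ in the interior of $\Theta$, the matrix $\mathcal I(\theta^*)$ is non-singular, $\hat\theta^{(d)}\to\theta^*$ almost surely, and*

$$\sqrt d\,\big(\hat\theta^{(d)}-\theta^*\big)\longrightarrow\mathcal N\big(0,\mathcal I(\theta^*)^{-1}\big)$$

*in distribution.*

*Proof.* By Theorem 5 and gauge fixing, almost every $\theta^*\in\Theta$ is the only point of $\Theta$ with distribution $P_{\theta^*}$.

Let $\hat P$ be the empirical distribution. The estimator minimizes the relative entropy $\mathrm{KL}(\hat P\|P_\theta)$, so

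$$\mathrm{KL}(\hat P\|P_{\hat\theta^{(d)}})\le\mathrm{KL}(\hat P\|P_{\theta^*})\to0$$

almost surely. Pinsker's inequality gives $P_{\hat\theta^{(d)}}\to P_{\theta^*}$. Compactness and uniqueness then give consistency.

Suppose that the Jacobian of $\theta\mapsto P_\theta$ had rank less than $\nu$ throughout the interior of $\Theta$. On the open set where its rank is maximal, the constant rank theorem would give a curve of parameters with equal distributions through every point. This contradicts almost-everywhere uniqueness. Some $\nu\times\nu$ minor is therefore a non-zero analytic function, and it is non-zero almost everywhere. By (F3), all probabilities are positive almost everywhere. Hence $\mathcal I(\theta^*)$ is non-singular for almost every $\theta^*$.

The outcome set is finite, and the log-probabilities are analytic near $\theta^*$. A consistent maximum-likelihood estimator in such a model, at an interior point with non-singular information, is asymptotically normal with covariance $\mathcal I(\theta^*)^{-1}$ [14, Theorem 3.3]. ∎

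Adding further times or bases, each with the same number of samples, preserves uniqueness and adds positive semidefinite terms to the information. Both assumptions of Ref. [1] therefore also hold for such larger designs.

We close with two gauge-fixed examples for $p=Z^n$.

**Ising models.** Let $\Theta$ be a compact set on which all $\Omega_i>0$ and $\Delta_1>0$. A gauge transformation preserves the diagonal of $H$ up to a global sign, and preserves every $|\Omega_i|$. The sign conditions therefore leave no freedom.

**General nearest-neighbor models.** Take a connected triangle-free graph with $n\ge3$ vertices. Rotations about the $Z$ axis remove all single-qubit terms $Y_i$, and the remaining class is admissible. Impose the same sign conditions on the coefficients of $X_i$ and $Z_1$. The condition on $Z_1$ excludes time reversal, so it remains to consider $H'=DHD^\dagger$.

For almost every $H$, all single-flip entries and all double-flip entries along edges are non-zero. Then $D_{s\oplus i}/D_s$ depends only on the bits at $i$ and its neighbors. For an edge $(j,m)$, the ratio $D_{s\oplus\{j,m\}}/D_s$ depends only on $s_j$ and $s_m$.

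Given an edge $(i,j)$, one endpoint, say $j$, has a neighbor $m\ne i$ that is not adjacent to $i$. The second property shows that $D_{s\oplus i}/D_s$ is invariant under flipping $j$ and $m$ together. By the first, it is invariant under flipping $m$ alone. It is therefore independent of $s_j$, and this statement is symmetric in $i$ and $j$. Thus $D$ is a product of single-qubit rotations about the $Z$ axis, up to a global phase. The conditions on the $X_i$ and $Y_i$ coefficients force these rotations to be trivial.

## Appendix D: Details of the estimator for the Heisenberg chain

We prove Theorem 3 by inverting a short-time expansion with a contraction. The strategy follows Haah, Kothari and Tang [2]. Here the leading-order equations are non-linear, because only one setting is available.

**Leading moments.** Put $J^\pm=J^x\pm J^y$, and write $|0\rangle$ for the initial state. Shift $H$ so that $\langle0|H|0\rangle=0$, and label computational basis states by their flipped sites. Then

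$$H|0\rangle=\sum_ih_i|i\rangle+J^-\sum_i|i,i+1\rangle .$$

To first order, this gives $\langle Y_i\rangle=-2th_i$ and $\langle X_1Y_2\rangle=-2tJ^-$.

The observables $O=X_1,\ Y_2Y_3,\ Y_2Y_4$ and the Hamiltonian are real matrices, so these three expectation values are even in $t$. They vanish at $t=0$, and their $t^2$ coefficient is $\langle0|HOH|0\rangle-\operatorname{Re}\langle0|OH^2|0\rangle$. Direct evaluation gives:

| $O$ | $\langle0\vert HOH\vert0\rangle$ | $\langle0\vert OH^2\vert0\rangle$ |
|---|---|---|
| $X_1$ | $2J^-h_2$ | $-2J^zh_1+(J^++J^-)h_2$ |
| $Y_2Y_3$ | $2h_2h_3$ | $-2h_2h_3+4J^-J^z$ |
| $Y_2Y_4$ | $2h_2h_4+2(J^-)^2$ | $-2h_2h_4-2J^+J^-$ |

We thus define $n+3$ normalized moments, all measurable in the basis $XY\cdots Y$:

$$\begin{aligned}
m_i&=-\langle Y_i\rangle/(2t)&&=h_i+O(t),\qquad 2\le i\le n,\\
m_A&=-\langle X_1Y_2\rangle/(2t)&&=J^-+O(t),\\
m_B&=\langle Y_2Y_4\rangle/(4t^2)&&=h_2h_4+J^-J^x+O(t),\\
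m_C&=\langle Y_2Y_3\rangle/(4t^2)&&=h_2h_3-J^-J^z+O(t),\\
m_1&=\langle X_1\rangle/(2t^2)&&=J^zh_1-J^yh_2+O(t).
\end{aligned}$$

Write $m(\theta)=m^0(\theta)+\varrho(\theta)$, where $m^0$ consists of the displayed polynomials.

**Remainder.** Expand each expectation value in nested commutators. After $j$ commutators, a term is supported on at most $j+2$ sites, and each site meets at most seven Hamiltonian terms. At order $r$, there are therefore at most $7^r(r+1)!$ non-zero nested commutators of Pauli terms, each of norm at most $2^r$. The coefficient of $t^r$ is thus a homogeneous polynomial of degree $r$ in $\theta$ whose coefficients have absolute sum at most $(r+1)14^r$.

Let $t\le2^{-14}$. Summing these bounds gives, for $\theta,\theta'\in[-1,1]^{n+3}$, the entrywise inequality

$$|\varrho(\theta)-\varrho(\theta')|\le B\,|\theta-\theta'| .$$

Here $B$ is a fixed non-negative matrix with row sums at most $C_1t$, and $C_1$ is an absolute constant.

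**Inverse of the leading terms.** Let $[x]$ denote clipping to $[-1,1]$. Let $\iota(x)=x/\max(x^2,\gamma^2)$, which is bounded, Lipschitz, and equal to $1/x$ for $|x|\ge\gamma$. Define $\Psi(m)$ by first clipping all inputs to $[-3,3]$ and then setting, in this order,

$$\begin{aligned}
h_i&=[m_i]\quad(i\ge2),\\
J^x&=[\iota(m_A)(m_B-h_2h_4)],\\
J^z&=[\iota(m_A)(h_2h_3-m_C)],\\
J^y&=[J^x-m_A],\\
h_1&=[\iota(J^z)(m_1+J^yh_2)].
\end{aligned}$$

Then $\Psi(m^0(\theta))=\theta$ for $\theta\in\Theta_\gamma$. Each output depends on at most seven inputs, through bounded Lipschitz operations. Hence

$$|\Psi(m)-\Psi(m')|\le G\,|m-m'|$$

entrywise, for a fixed non-negative matrix $G$ whose row sums are at most a constant $C_\gamma$. Set $t_0=\min\{2^{-14},1/(2C_1C_\gamma)\}$. For $t\le t_0$, the row sums of $GB$ are at most $1/2$.

**Estimator and error.** Let $\hat m$ be the empirical moments. Let $\tilde\varrho$ be the remainder obtained by truncating the expectation values at order $R=2+\lceil(\log_2d)/16\rceil$. The truncation error of each entry is at most

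$$t^{-2}\sum_{r>R}(r+1)(14t)^r\le t^{-2}\,2^{-9R}\le t^{-2}d^{-1/2}.$$

Starting from $\theta^{(0)}=0$, perform $\lceil\log_2d\rceil$ iterations of

$$\theta^{(i+1)}=\Psi\big(\hat m-\tilde\varrho(\theta^{(i)})\big),$$

and call the result $\hat\theta$. Since $\theta^*=\Psi(m(\theta^*)-\varrho(\theta^*))$, we have

$$|\theta^{(i+1)}-\theta^*|\le G\,|\hat m-m(\theta^*)|+t^{-2}d^{-1/2}\,G\mathbf 1+GB\,|\theta^{(i)}-\theta^*| .\tag{D1}$$

Consider the norm $\|x\|_*=\max_a(\mathbb E\,x_a^2)^{1/2}$. Each empirical moment is an average of $d$ independent variables bounded by $t^{-2}$, so $\|\hat m-m(\theta^*)\|_*\le t^{-2}d^{-1/2}$. Minkowski's inequality applied to (D1) yields

$$\|\theta^{(i+1)}-\theta^*\|_*\le2C_\gamma t^{-2}d^{-1/2}+\tfrac12\|\theta^{(i)}-\theta^*\|_* .$$

Thus $\|\hat\theta-\theta^*\|_*\le4C_\gamma t^{-2}d^{-1/2}+1/d$, which proves the first bound of Theorem 3. The second follows from (D1) in the maximum norm, using Hoeffding's inequality and a union bound over the $n+3$ moments.

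**Running time.** Computing $\hat m$ takes $O(nd)$ operations. The commutators up to order $R$ of each observable act on at most $2R+3$ consecutive sites. They can be evaluated as dense matrices in $16^R\operatorname{poly}(R)$ operations. All iterations together therefore cost $n\,d^{1/4}\operatorname{polylog}(d)$, which is $O(nd)$. This completes the proof of Theorem 3. ∎
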